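# Noether's bound for the Hilbert ideal: counterexamples and a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derksen and Kemper conjectured that the Hilbert ideal of a representation of a finite group $G$ is generated in degrees at most $|G|$, in every characteristic. We disprove this conjecture in every positive characteristic $p$. We then determine all groups that admit a bound independent of the representation: they are the groups whose Sylow $p$-subgroup is cyclic or a Klein four-group. For every other group, over an infinite field, the worst-case generator degree grows linearly with the dimension. We also prove the conjectured bound whenever $p^2\nmid |G|$.

## 1. Introduction

Let $G$ be a finite group, $k$ a field and $V$ a finite-dimensional $kG$-module. The *Hilbert ideal* $H\subset k[V]$ is generated by the homogeneous invariants of positive degree. Let $h(G,V)$ be the largest degree of a minimal homogeneous generator of $H$, and put
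$$h_k(G,n)=\max\{h(G,V):\dim_k V\le n\}.$$

### Previous results

If $|G|$ is invertible in $k$, then $h(G,V)\le |G|$. In that case the inequality is equivalent to Noether's bound for the generators of $k[V]^G$, proved in this generality by Fleischmann [F1] and Fogarty [Fo]. It is also the main application of the theorem of Derksen and Sidman [DS] that the ideal of a union of $d$ linear subspaces is $d$-regular. Indeed, by Derksen [D], the nonmodular Hilbert ideal is a specialization of the ideal of the arrangement $\bigcup_{g\in G}\{(gv,v)\}\subset V\times V$.

In the modular case, the degrees of the generators of $k[V]^G$ have no bound depending only on $G$ (Richman [R]). Noether's bound was expected to survive for the Hilbert ideal.

**Conjecture** (Derksen–Kemper [DK, Conjecture 3.8.6(b)]). *In every characteristic, $h(G,V)\le |G|$.*

The known modular cases include:

- trivial source modules (Fleischmann [F1, F2]);
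- indecomposable modules of the cyclic group $C_p$ (Sezer [Se]);
- dihedral groups of twice odd order in characteristic $2$ (Kohls–Sezer [KS]);
- modules of the Klein four-group that are indecomposable (Sezer–Shank [SS]) or have no free summand (Elmer–Sezer [ES]).

For arbitrary groups and modules, the best bound I know of is $h_k(G,n)\le n(|G|-1)$ for $n,|G|\ge2$. Symonds [Sy] proved it even for the generators of $k[V]^G$.

### New results

From now on $k$ has characteristic $p>0$.

**Theorem A.** *Let $P$ be a Sylow $p$-subgroup of $G$.*

1. *If $P$ is neither cyclic nor isomorphic to $C_2\times C_2$, then $h_k(G,n)\to\infty$ as $n\to\infty$. If $k$ is infinite, there is a constant $c>0$ such that $h_k(G,n)\ge cn$ for all $n$.*
2. *If $P$ is cyclic or isomorphic to $C_2\times C_2$, then $h_k(G,n)$ is bounded independently of $n$. For $P\cong C_2\times C_2$ it is at most $3|G|^2$.*

Thus the conjecture is false over every field of positive characteristic, and $|G|$ cannot be replaced by any function of $G$. By Symonds' bound, the linear growth in (1) is optimal up to the constant.

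The counterexamples are explicit. Call a sequence in $k$ *zero-sum free* if no nonempty subsequence has sum $0$.

**Theorem B.** *Suppose $k$ contains a zero-sum free sequence of length $N\ge1$. In each case below there is a $kG$-module $V$ with $h(G,V)\ge N+1$.*

| $G$ | field | $\dim V$ at most |
|---|---|---|
| $C_p\times C_p$ | $p$ odd | $3N+3p$ |
| $C_4\times C_2$ | $p=2$ | $3N+12$ |
| $C_2^3$, $D_8$, $Q_8$ (of order $8$) | $k\supseteq\mathbb F_4$ | $4N+20$ |

For example, $C_3\times C_3$ has a module of dimension at most $36$ over $\mathbb F_{3^5}$ with $h\ge10$. To see this, take $N=9$ and use each element of an $\mathbb F_3$-basis at most twice.

**Theorem C.** *If $p^2\nmid|G|$, then $h(G,V)\le |G|$ for every $V$.*

I do not determine whether the exact bound $|G|$ holds for the remaining groups in Theorem A(2). For cyclic $P$ of order at least $p^2$, the proof gives no explicit bound.

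Sections 2 and 3 prove Theorems B and A(1). Sections 4–7 prove the upper bounds.

## 2. Reductions

Write $\mathfrak m$ for the homogeneous maximal ideal of $k[V]$. Then $h(G,V)\le d$ if and only if every homogeneous invariant of degree greater than $d$ lies in $\mathfrak mH$.

**Lemma 2.1.** *The number $h$ is unchanged by extension of scalars and by inflation from a quotient group. Moreover:*

1. *$h(G,V)\le h(G,V\oplus V')$.*
2. *If $L\le G$ and $V$ is a $kL$-module, then $h(L,V)\le h(G,\operatorname{Ind}_L^GV)$.*
3. *Restriction of scalars along a finite separable extension $k'/k$ does not decrease $h$.*

*Proof.* The first sentence is clear, since taking invariants commutes with extension of scalars.

For (1) and (2), it suffices to show that restriction of functions to $V$ is surjective on invariants of positive degree, since it then maps one Hilbert ideal onto the other. This is clear in (1). In (2), let $\operatorname{pr}$ be the projection of $\bigoplus_{gL}gV$ onto $V$. A homogeneous $L$-invariant $f$ of positive degree is the restriction of the $G$-invariant $u\mapsto\sum_{Lg}f(\operatorname{pr}(gu))$.

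Finally, a $k'G$-module $V$ is a summand of $k'\otimes_kV$, which gives (3). ∎

## 3. The counterexamples

For abelian groups in characteristic zero, minimal zero-sum sequences of characters give minimal generators of the Hilbert ideal. A $p$-group has no nontrivial linear characters in characteristic $p$. We construct a substitute that takes values in the additive group of $k$.

### Weights

Fix a central element $z\in G$ and a subset $\Gamma\subset G$. Assume that either $|\Gamma|=1$, or $g^2\in\langle z\rangle$ for all $g\in\Gamma$.

**Definition.** A vector $u$ in a $kG$-module $M$ *has weight* $\theta\in k$ if $zu=u$ and there are vectors $y_g$ ($g\in\Gamma$) and $w$ in $M$ with
$$(g-1)u=(z-1)y_g\quad(g\in\Gamma),\qquad \sum_{g\in\Gamma}(g-1)y_g=\theta u+(z-1)w.\tag{3.1}$$
The weight of a vector need not be unique.

**Lemma 3.1.**

1. *Every $G$-invariant linear form vanishes on a vector of nonzero weight.*
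2. *If $u\in M$ and $u'\in M'$ have weights $\theta$ and $\theta'$, then $u\otimes u'$ has weight $\theta+\theta'$.*
3. *A vector of weight $\theta$ in $M$ has weight $\theta$ in some submodule of dimension at most $(|\Gamma|+2)\,|G/\langle z\rangle|$.*

*Proof.* (1) Apply the form to the last equation of (3.1).

(2) Let $y_g,y'_g$ be as in (3.1) for $u,u'$. Write $\equiv$ for congruence modulo $(z-1)(M\otimes M')$. If $a$ is fixed by $z$, then
$$a\otimes(z-1)b=(z-1)(a\otimes b)\equiv0,\tag{3.2}$$
and likewise with the factors reversed.

Put $Y_g=y_g\otimes gu'+u\otimes y'_g$. Since $z$ fixes $u$ and $gu'$,
$$(z-1)Y_g=(g-1)u\otimes gu'+u\otimes(g-1)u'=(g-1)(u\otimes u').$$
Also
$$(g-1)Y_g=(g-1)y_g\otimes g^2u'+u\otimes(g-1)y'_g+\big[y_g\otimes g(g-1)u'+(g-1)u\otimes gy'_g\big].$$
The bracket equals
$$y_g\otimes(z-1)gy'_g+(z-1)y_g\otimes gy'_g=(z-1)(y_g\otimes gy'_g)-(z-1)y_g\otimes(z-1)gy'_g.$$
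This is $\equiv0$ by (3.2), because $z$ fixes $(z-1)y_g=(g-1)u$.

By our assumption on $\Gamma$, the vector $u''=g^2u'$ does not depend on $g\in\Gamma$. It is fixed by $z$, and $u''-u'=(z-1)(g+1)y'_g$. Summing over $g$ and using (3.2), we get
$$\sum_g(g-1)Y_g\equiv\theta\,u\otimes u''+\theta'\,u\otimes u'\equiv(\theta+\theta')\,u\otimes u'.$$

(3) Take the submodule generated by $u$, the $y_g$, and $w$, in this order. Each generator is fixed by $z$ modulo the submodule generated by its predecessors. So each adds at most $|G/\langle z\rangle|$ to the dimension. ∎

**Proposition 3.2.** *Let $\theta_1,\dots,\theta_N$ be zero-sum free. Suppose that $v_i\in V_i$ has weight $\theta_i$, that $\lambda_i\in V_i^*$ has weight $-\theta_i$, and that $\lambda_i(v_i)=1$, for $1\le i\le N$. Then there is a module $V_0$ of dimension at most $(|\Gamma|+2)|G/\langle z\rangle|$ such that*
$$h(G,V_0\oplus V_1\oplus\dots\oplus V_N)\ge N+1.$$

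*Proof.* The vector $v_0=\lambda_1\otimes\dots\otimes\lambda_N$ has weight $\theta_0=-(\theta_1+\dots+\theta_N)$. By Lemma 3.1(3), it has this weight in a submodule $V_0\subset(V_1\otimes\dots\otimes V_N)^*$ of the stated dimension. Note that $\sum_{i\in T}\theta_i\ne0$ for every nonempty proper subset $T$ of $\{0,\dots,N\}$.

The polynomial
$$f(x_0,\dots,x_N)=x_0(x_1\otimes\dots\otimes x_N)$$
is an invariant of multidegree $(1,\dots,1)$. It takes the value $1$ at $v=(v_0,\dots,v_N)$.

Suppose $f\in\mathfrak mH$. The action preserves multidegrees, so $f$ is a sum of multiples of invariant multilinear forms on $\prod_{i\in T}V_i$, for nonempty proper subsets $T$. Each such form vanishes at $v$ by Lemma 3.1, since $\bigotimes_{i\in T}v_i$ has nonzero weight. This contradicts $f(v)=1$. ∎

### Proof of Theorem B

By Proposition 3.2, it suffices to construct, for each $\theta\in k$, a module $M$ with a vector $u$ of weight $\theta$ and a form $\lambda\in M^*$ of weight $-\theta$ such that $\lambda(u)=1$. The action on $M^*$ is $g\lambda=\lambda\circ g^{-1}$. In the descriptions of operators below, basis vectors that are not listed are sent to zero.

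**Case 1: $G=\langle\sigma\rangle\times\langle z\rangle$ is $C_p\times C_p$ with $p$ odd, or $C_4\times C_2$.**

Take $\Gamma=\{\sigma\}$. Let $M$ have basis $e_0,e_1,e_2$, with
$$\sigma-1:\ e_2\mapsto\theta e_1,\ \ e_1\mapsto e_0;\qquad z-1:\ e_2\mapsto e_0.$$
These operators commute, and $(\sigma-1)^3=(z-1)^2=0$. So they define a $kG$-module.

The vector $u=e_1$ has weight $\theta$, with $y_\sigma=e_2$ and $w=0$. In the dual basis, $z$ fixes $e_1^*$, and
$$(\sigma-1)e_1^*=-\theta e_2^*,\qquad (z-1)e_0^*=-e_2^*,\qquad(\sigma-1)e_0^*=-e_1^*+\theta e_2^*.$$
Hence $\lambda=e_1^*$ has weight $-\theta$, with $y_\sigma=\theta e_0^*$ and $w=-\theta^2e_0^*$.

**Case 2: $G$ is $C_2^3$, $D_8$ or $Q_8$.**

The group is generated by $\sigma,\tau$ and a central involution $z$, with defining relations
$$\sigma^2=\tau^2=z^\alpha,\qquad\sigma\tau=\tau\sigma z^\varepsilon.$$
Here $(\alpha,\varepsilon)=(0,0),(0,1),(1,1)$ respectively. Take $\Gamma=\{\sigma,\tau,\sigma\tau\}$.

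For $c\in k$, let $M$ have basis $e_0,e_1,e_2,e_3$, with
$$\begin{aligned}
A=\sigma-1&:\ e_3\mapsto e_1,\quad e_1\mapsto\alpha e_0,\quad e_2\mapsto ce_0,\\
B=\tau-1&:\ e_3\mapsto e_2,\quad e_1\mapsto(c+\varepsilon)e_0,\quad e_2\mapsto\alpha e_0,\\
Z=z-1&:\ e_3\mapsto e_0.
\end{aligned}$$
Then $A^2=B^2=\alpha Z$ and $AB+BA=\varepsilon Z$, and all products of $Z$ with $A$, $B$ or $Z$ vanish. So the relations of $G$ hold.

Put $E=\langle e_1,e_2\rangle$. For $g\in\Gamma$, define $e_g\in E$ and $a_g\in E^*$ by
$$(g-1)e_3\in e_g+ke_0,\qquad(g-1)u=a_g(u)e_0\quad(u\in E).$$
We have $e_{\sigma\tau}=e_\sigma+e_\tau$ and $a_{\sigma\tau}=a_\sigma+a_\tau$. Therefore the endomorphism $\eta(u)=\sum_{g\in\Gamma}a_g(u)e_g$ of $E$ equals $a_\tau(u)e_1+a_\sigma(u)e_2$. Its matrix is
$$c\cdot\mathrm{Id}+\begin{pmatrix}\varepsilon&\alpha\\ \alpha&0\end{pmatrix}.$$
In all three cases the second matrix is diagonalizable over $\mathbb F_4$. We can thus choose $c\in k$, $u\in E$ and $\lambda\in E^*$ with
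$$\eta u=\theta u,\qquad\lambda\circ\eta=\theta\lambda,\qquad\lambda(u)=1.$$

Taking $y_g=a_g(u)e_3$ shows that $u$ has weight $\theta$. Extend forms on $E$ by zero on $e_0$ and $e_3$. Since $g^{-1}-g$ acts on $M$ as a multiple of $Z$, we have
$$(g-1)\lambda=\lambda(e_g)e_3^*,\qquad(z-1)e_0^*=e_3^*,\qquad(g-1)e_0^*\in a_g+ke_3^*.$$
Also $z\lambda=\lambda$ and $\sum_g\lambda(e_g)a_g=\lambda\circ\eta$. Taking $y_g=\lambda(e_g)e_0^*$ shows that $\lambda$ has weight $\theta=-\theta$. ∎

### Proof of Theorem A(1)

Since $P$ is not cyclic, it has a normal subgroup $K$ with $P/K\cong C_p\times C_p$. If $p=2$, then $K\neq1$ by hypothesis. So $K$ has a subgroup $K'$ of index $2$ that is normal in $P$, and $P/K'$ is noncyclic of order $8$. Thus, for every $p$, some quotient of $P$ occurs in Theorem B.

Elements that are linearly independent over $\mathbb F_p$ are zero-sum free. So for every $N$, Theorem B applies over some finite separable extension $k'/k$. If $k$ is infinite, we may take $[k':k]\le2$. Inflate to $P$, induce to $G$, and restrict scalars to $k$. By Lemma 2.1 the resulting module has $h\ge N+1$. For infinite $k$, its dimension is at most $2[G:P](4N+3p+20)$. ∎

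## 4. Equivariant interpolation

For the upper bounds we may assume that $k$ is algebraically closed, and we do so from now on. We combine two known devices:

- products of linear forms vanishing on the graphs $w=gv$, as in the nonmodular proofs [Fo; DK, §3.8];
- translation by fixed vectors, as in [ES].

We use the following observation, which is proved by expanding $\Phi$ in monomials in $v$.

**(O)** *If a polynomial $\Phi(w,v)$ on $V\times V$ is $G$-invariant in $w$, then $\Phi(v,v)\equiv\Phi(0,v)\pmod H$. If moreover $\Phi(0,v)=0$, then $\Phi(v,v)\equiv\Phi(v,0)\pmod{\mathfrak mH}$.*

Let $V=V_1\oplus\dots\oplus V_r$ be a direct sum of modules for a finite group $L$. Put $U_i=V_i^*$ and $U=V^*$. For $T\subset\{1,\dots,r\}$, put $U_T=\bigotimes_{i\in T}U_i\subset k[V]$. In this setting all ideals are assumed to be $\mathbb N^r$-graded.

**Definition.** An *$L$-correction on $T$* is a linear map $f\mapsto F_f$ from $U_T$ to the space of multilinear forms in the pairs $(w_i,v_i)\in V_i\oplus V_i$, $i\in T$, such that
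$$F_f(w,0)=f(w),\qquad F_{f\circ g}(w,v)=F_f(gw,v)\quad(g\in L).$$
Its *errors* are the forms $F_f(v,v)\in U_T$. For an ideal $J$, we write $c_L(J)\le c$ if every $T$ with $|T|\ge c$ carries an $L$-correction whose errors all lie in $J$.

The *trivial correction* is $F_f(w,v)=f(w)$. Corrections on disjoint sets can be multiplied, by setting $F_{ff'}=F_fF'_{f'}$. Hence
$$c_L(J)\le c\ \text{ and }\ c_L(J')\le c'\quad\Longrightarrow\quad c_L(JJ')\le c+c'.\tag{4.1}$$

Now let $Q$ be an abelian group acting on the $V_i$, and let $K\le Q$. Let $I_K$ be the ideal of the subspace $V^K$, and put
$$D_K=\prod_{g\in Q/K,\ g\ne1}\big(\ell-\ell\circ g:\ \ell\in U^K\big).$$
In particular, $I_1=0$ and $D_1=\prod_{g\ne1}I_{\langle g\rangle}$.

**Lemma 4.1.** *Suppose $J\supset I_K$ and $c\ge[Q:K]$. If $c_Q(J+D_K)\le c$, then $c_Q(J)\le c$.*

*Proof.* Let $|T|\ge c$, and let $F$ be a correction on $T$ with errors in $J+D_K$. Choose a basis of $\big((J+D_K)\cap U_T\big)/(J\cap U_T)$ represented by products
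$$\delta_a=\rho_a\prod_{g\in Q/K,\ g\ne1}(\ell_{a,g}-\ell_{a,g}\circ g).$$
Here, for fixed $a$, the $\ell_{a,g}$ lie in $U_i^K$ for distinct indices $i$, and $\rho_a$ is multilinear in the remaining indices. There is at least one remaining index.

Write $F_f(v,v)\equiv\sum_a\mu_a(f)\delta_a\pmod J$. For $\kappa\in K$,
$$F_{f\circ\kappa}(v,v)=F_f(\kappa v,v)\equiv F_f(v,v)\pmod{I_K}.$$
So the functionals $\mu_a$ are $K$-invariant, and we may define
$$C_f(w,v)=\sum_a\sum_{\gamma\in Q/K}\mu_a(f\circ\gamma^{-1})\,\rho_a(v)\prod_{g\in Q/K,\ g\ne1}\ell_{a,g}(\gamma w-gv).$$
Then $C_{f\circ g}(w,v)=C_f(gw,v)$ for $g\in Q$, and $C_f(w,0)=0$. At $w=v$ only the terms with $\gamma=1$ survive, so $C_f(v,v)=\sum_a\mu_a(f)\delta_a$. Thus $F-C$ is a correction with errors in $J$. ∎

For the rest of the paper, put $q=[G:P]$ and write $G=\bigsqcup_{j=1}^qPt_j$.

## 5. Cyclic Sylow subgroups

### Proof of Theorem C

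By [F1, Fo] we may assume $|P|=p$.

*Step 1: in the setting of Section 4, $c_P(0)\le p$.*

Let $\pi_i:V_i\to V_i^P$ be linear projections, and let $\pi=\bigoplus\pi_i$. Then $F_f(w,v)=f(w-\pi v)$ is a $P$-correction on $T$ with errors in $I_P^{|T|}$. Since $D_1=I_P^{p-1}$, Lemma 4.1 with $K=1$ and $J=0$ gives the claim.

*Step 2: every homogeneous $P$-invariant on a module $V$ is a sum of terms*
$$N_1(w)\cdots N_a(w)\,\varphi(w,\dots,w),\tag{5.1}$$
*where the $N_i$ are $P$-invariants of degree $p$ and $\varphi$ is a $P$-invariant multilinear form on some $V^b$.*

We use the periodicity theorem ([AF]; see also [W, Theorem 6.1]). It gives, for each indecomposable $kP$-module $W$, an invariant $N\in S^pW$ such that $S^dW=N\cdot S^{d-p}W\oplus(\text{free})$ for all $d\ge p$.

The surjection $W^{\otimes b}\to S^bW$ splits for $b<p$, and it splits over any free summand. Hence $S(W)$ is a direct sum of submodules $N^aE$, where the inclusion $E\subset S^bW$ lifts equivariantly to $W^{\otimes b}$. Taking tensor products over the indecomposable summands $W$ of $V^*$ proves Step 2.

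*Step 3: conclusion.*

Let $f$ be a homogeneous $G$-invariant of degree greater than $pq$, and write it as a sum of terms (5.1). In each term choose $q$ disjoint pieces, each of which is either a factor $N_i$ or a set of $p$ arguments of $\varphi$. At least one factor or argument is left over.

If the $j$-th piece is $N_i$, replace it by $N_i(w)-N_i(t_jv)$. If it is a set of arguments, apply the correction from Step 1 to that set, and substitute $(w,t_jv)$ for each of its pairs of variables. Use the trivial correction on the leftover arguments.

Summing over all terms gives a polynomial $F(w,v)$ that is $P$-invariant in $w$ and satisfies
$$F(w,0)=f(w),\qquad F(0,v)=0,\qquad F(t_jv,v)=0\ \text{ for all }j.$$
Apply (O) to $\Phi(w,v)=\sum_jF(t_jw,v)$. It gives $qf\in\mathfrak mH$, and $q$ is invertible in $k$. ∎

### Proof of Theorem A(2) for cyclic $P$

By Higman [Hi], $kG$ has only finitely many indecomposable modules up to isomorphism. Let $M$ be their direct sum. Every module is a summand of some $M^{\oplus n}$, so by Lemma 2.1 it suffices to bound $h(G,M^{\oplus n})$.

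Consider the ring
$$R=\bigcup_nk[M^{\oplus n}]=k[x_{ij}:1\le i\le\dim M,\ j\ge1].$$
By Cohen's theorem (see [HS, Theorem 1.1]), an ideal of $R$ that is stable under all permutations of the index $j$ is generated by finitely many orbits. So the ideal of $R$ generated by the homogeneous $G$-invariants of positive degree is generated in degrees at most some $d$.

Setting $x_{ij}=0$ for $j>n$ maps this ideal onto the Hilbert ideal of $M^{\oplus n}$. Hence $h(G,M^{\oplus n})\le d$ for all $n$. ∎

## 6. Klein four Sylow subgroups: multilinear invariants

In Sections 6 and 7, $p=2$ and $P=\langle\sigma,\tau\rangle\cong C_2\times C_2$. Put $A=\sigma-1$ and $B=\tau-1$, so that $A^2=B^2=0$.

Recall that $AB$ annihilates every $kP$-module $W$ without free summands. For such $W$ we therefore have $\operatorname{rad}_PW\subset W^P$, where $\operatorname{rad}_PW=AW+BW$.

**Proposition 6.1.** *Let $s=\max(q,4)$, and let $V=V_1\oplus\dots\oplus V_r$ be a direct sum of $kG$-modules with $r>3sq$. Then every $G$-invariant multilinear form on $V_1\times\dots\times V_r$ lies in $\mathfrak mH$.*

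*Proof.* Let $Q$ be any Sylow $2$-subgroup of $G$. Steps 1–4 show that $c_Q(H)\le3s$, where $H$ is the Hilbert ideal for $G$. Let $Y$ be the ideal of the subspace $V^Q+\operatorname{rad}_QV$.

*Step 1: $c_Q(Y^q)\le s$.*

Let $|T|\ge s$. As a $Q$-module, write $V_i=W_i\oplus R_i$, where $R_i$ is free and $W_i$ has no free summand. Then $U_T$ is the direct sum of $\bigotimes_{i\in T}W_i^*$ and a free module. We define the correction separately on these two summands.

On the first summand take $F_f(w,v)=f(w-\pi v)$, where $\pi_i:V_i\to W_i^Q$ is a linear projection that kills $R_i$. For $\ell\in W_i^*$, the form $\ell\circ(1-\pi_i)$ vanishes on $W_i^Q\oplus R_i$, so it lies in $Y$. Hence the errors lie in $Y^{|T|}\subset Y^q$.

For the free summand, consider the multilinear forms $F(w,v)$ with $F(gv,v)=0$ for all $g\in Q$. They form a $Q$-module under the action on $w$. This module contains every product $\prod_{i\in T}\ell_i(w_i-g_iv_i)$ in which the $g_i$ exhaust $Q$. Since $|T|\ge4$, the map $F\mapsto F(w,0)$ sends it onto $U_T$. By projectivity the free summand lifts equivariantly, with zero errors.

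*Step 2.* Write $Q=\langle z,g\rangle$, and put $I=I_{\langle z\rangle}$ and $D=D_{\langle z\rangle}$. For a Sylow $2$-subgroup $P'$, let $X_{P'}$ be the ideal generated by $U^{P'}$. We claim that
$$Y\subset I+D+X_{P'}\qquad\text{whenever }z\in P'.\tag{6.1}$$

All these ideals are generated by linear forms, so it suffices to compare zero sets. A zero $v$ of the right side satisfies
$$zv=v,\qquad(g-1)v\in(z-1)V,\qquad v\in\operatorname{rad}_{P'}V.$$
Decompose $V$ over $P'$ into a free module $R$ and a module without free summands. Since $R^z=(z-1)R$, we obtain $v\in a+(z-1)V$ for some $a\in V^{P'}$.

The group $\langle P',Q\rangle$ centralizes $z$, so it acts on $V^z/(z-1)V$. It fixes the class of $v$, because both $P'$ and $Q$ do. By Sylow's theorem it contains an element $\gamma$ with $\gamma P'\gamma^{-1}=Q$. Therefore
$$v\in\gamma a+(z-1)V\subset V^Q+\operatorname{rad}_QV.$$
This proves (6.1).

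*Step 3.* Put $P_j=t_j^{-1}Pt_j$ and $\mathcal J=\{j:z\in P_j\}$. We claim that
$$\prod_{j\in\mathcal J}X_{P_j}\subset H+I.\tag{6.2}$$

Choose $\ell_j\in U^{P_j}$ for $j\in\mathcal J$. The polynomial $F(w,v)=\prod_{j\in\mathcal J}\ell_j(t_j^{-1}w-v)$ is $P$-invariant in $w$. Since $q$ is odd, (O) gives
$$\sum_{i=1}^qF(t_iv,v)\equiv\prod_{j\in\mathcal J}\ell_j(v)\pmod H.$$
The terms with $i\in\mathcal J$ are zero. The other cosets $Pt_i$ are paired off by right multiplication by $z$, and paired terms agree on $V^z$. So the sum lies in $I$, which proves (6.2).

*Step 4: $c_Q(H)\le3s$.*

By (6.1) and (6.2), $Y^q\subset H+I+D$. Step 1 and Lemma 4.1 give $c_Q(H+I_{\langle z\rangle})\le s$. This holds for each of the three involutions $z\in Q$, so (4.1) gives $c_Q(H+D_1)\le3s$. Lemma 4.1 with $K=1$ now gives $c_Q(H)\le3s$.

*Step 5: passage to $G$.*

Choose disjoint sets $T_1,\dots,T_q\subset\{1,\dots,r\}$ of size $3s$. On $T_j$ choose a $P_j$-correction $F^j$ with errors in $H$. Then
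$$f\mapsto F^j_{f\circ t_j}(t_j^{-1}w,v)$$
is a $P$-correction on $T_j$ whose values at $w=t_jv$ lie in $H$. Multiply these corrections together, and multiply by the trivial correction on the nonempty set of remaining indices.

Applied to a multilinear $G$-invariant $f$, this gives a polynomial $F(w,v)$ that is $P$-invariant in $w$ and satisfies
$$F(w,0)=f(w),\qquad F(0,v)=0,\qquad F(t_jv,v)\in\mathfrak mH\ \text{ for all }j.$$
Applying (O) to $\sum_jF(t_jw,v)$ gives $f\in\mathfrak mH$. ∎

## 7. Klein four Sylow subgroups: reduction to the multilinear case

We use the classification of indecomposable $kP$-modules [B, §4.3]. After possibly interchanging $\sigma$ and $\tau$, each nonfree indecomposable has the form $Y\oplus X$, with the following structure. The space $Y$ has basis $y_1,\dots,y_m$, where $m\ge1$. The nonzero vectors among $x_1,\dots,x_{m+1}$ form a basis of $X$, and $x_2,\dots,x_m$ are nonzero. The action is
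$$AX=BX=0,\qquad Ay_i=x_i,\qquad By_i=\lambda x_i+x_{i+1}.$$
There are three types:

- **Type I:** $x_1=x_{m+1}=0$ and $\lambda=0$. For $m=1$ this is the trivial module.
- **Type II:** $x_1\ne0$, $x_{m+1}=0$ and $\lambda\in k$.
- **Type III:** $x_1\neq0$, $x_{m+1}\ne0$ and $\lambda=0$.

**Lemma 7.1.** *Let $W$ be an indecomposable $kP$-module. Every indecomposable summand of $S^2W$ is free, of type I, or isomorphic to $k[P/K]$ with $|K|=2$. If $W$ has type I, then $S^2W$ is a direct sum of free and trivial modules.*

*Proof.* If $W$ is free, then $S^2W$ is a permutation module, and the claim follows. Otherwise use the normal form above. For $i<j$,
$$AB(y_iy_j)=x_ix_{j+1}+x_{i+1}x_j.$$
These elements are linearly independent. Indeed, the monomials $x_{i+1}x_j$ are nonzero and distinct, and the other monomial has a larger gap between its indices. Hence, in $S^2W$,
$$\ker AB=\langle y_1^2,\dots,y_m^2\rangle+YX+S^2X.\tag{7.1}$$

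Let $\Sigma\subset\ker AB$ be the sum of the fixed spaces of the three involutions in $S^2W$. We show that $\Sigma=\ker AB$.

The space $\Sigma$ contains $S^2X$. For every $y\in Y$ it contains
$$y^2+y\,Ay,\qquad y^2+y\,By,\qquad y^2+y\,(A+B)y.$$
So it contains $y^2$, $y\,Ay$ and $y\,(B+\lambda A)y$. Taking $y=y_i$ and $y=y_i+y_j$, we get, modulo $\Sigma$,
$$y_ix_i\equiv y_ix_{i+1}\equiv0,\qquad y_ix_j\equiv y_jx_i,\qquad y_ix_{j+1}\equiv y_jx_{i+1}\qquad(1\le i,j\le m).$$
For $j\ge i+2$ these give $y_ix_j\equiv y_{j-1}x_{i+1}\equiv y_{i+1}x_{j-1}$. By induction on $j-i$, we have $y_ix_j\in\Sigma$ whenever $j\ge i$. The case $j<i$ follows from $y_ix_j\equiv y_jx_i$. By (7.1), $\Sigma=\ker AB$.

Consequently, every nonfree indecomposable summand of $S^2W$ is spanned by the fixed spaces of the three involutions. In its normal form, $Y$ is therefore spanned by the kernels of $A$, $B$ and $A+B$ on $Y$. In type III these kernels are zero. In type II at most one is nonzero, and it has dimension one. This forces $m=1$, and the summand is $k[P/K]$. The first assertion follows.

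Now let $W$ have type I. Then $\dim S^2X=\binom m2$, so $AB(S^2W)=S^2X$. Write $S^2W=R\oplus Z$, with $R$ free and $ABZ=0$. Then $S^2X\subset R$. By (7.1), $AZ$ and $BZ$ lie in $S^2X\cap Z=0$. So $P$ acts trivially on $Z$. ∎

**Proposition 7.2.** *Let $S$ be the symmetric algebra of a $kP$-module. For every $d>4$, the multiplication map*
$$\mu_d:\bigoplus_{0<a<d}S_a\otimes S_{d-a}\longrightarrow S_d$$
*has a $P$-equivariant section.*

*Proof.* If $d$ is not a power of $2$, choose $0<a<d$ with $\binom da$ odd. The comultiplication $S_d\to S_a\otimes S_{d-a}$ is then a section. It remains to treat $d=2^e$ with $e\ge3$.

Call a $P$-map $\varphi:Z\to S_a$, with $a\ge1$, *liftable* if it factors equivariantly through $\mu_a$. Let $\varphi^{(2)}:S^2Z\to S_{2a}$ be the induced map. If $\varphi$ is liftable, then so is $\varphi^{(2)}$, because $S_+\otimes S_+\to S$ is a homomorphism of commutative nonunital algebras.

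Say that $\varphi$ has *depth at most $e$* if applying $\varphi\mapsto\varphi^{(2)}$ to it $e$ times gives a liftable map. A map on $\bigoplus Z_i$ has depth at most $e$ if its restriction to each $Z_i$ does. This follows by induction on $e$, since $\varphi^{(2)}$ is liftable on the cross terms $Z_i\otimes Z_j$.

We now bound the depth of a map $\varphi:Z\to S_a$ in several cases.

- If $Z$ is free and $a\ge2$, the depth is $0$, since $\mu_a$ is surjective.
- If $Z=k$, the depth is at most $1$, since $S^2Z=Z\otimes Z$.
- If $Z=k[P/K]$ has permutation basis $b,b'$, then $S^2Z=k\,bb'\oplus\langle b^2,b'^2\rangle$. The first summand is trivial, and the second lifts to $Z\otimes Z$. So the depth is at most $2$.
- If $Z$ has type I, the depth is at most $2$, by the second assertion of Lemma 7.1.

By the first assertion of Lemma 7.1, the identity map of $S_1$ has depth at most $3$. Thus, for $e\ge3$, the natural map from the $e$-fold iterated symmetric square of $S_1$ to $S_{2^e}$ is liftable.

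That natural map also has an equivariant section. Its source and target are the coinvariants of $S_1^{\otimes2^e}$ under a Sylow $2$-subgroup of the symmetric group and under the whole symmetric group, respectively. The index is odd, so the transfer is a section. Hence the identity map of $S_{2^e}$ is liftable. ∎

### Proof of Theorem A(2) for $P\cong C_2\times C_2$

Let $S=k[V]$. Since $[G:P]$ is odd, the sections in Proposition 7.2 can be averaged to $G$-equivariant sections. Applying them repeatedly, we can write any invariant $f$ of degree $d$ as a sum of images of $G$-invariant tensors in spaces
$$S_{d_1}\otimes\dots\otimes S_{d_r},\qquad1\le d_i\le4,\quad\sum_i d_i=d.$$

If $d>12sq$, then $r>3sq$. So Proposition 6.1 applies to each of these tensors, with $V_i=S_{d_i}^*$. The equivariant algebra map $\operatorname{Sym}\big(\bigoplus_iS_{d_i}\big)\to S$ sends the homogeneous maximal ideal into $\mathfrak m$ and the Hilbert ideal into $H$. Hence $f\in\mathfrak mH$. Since $|G|=4q$ and $s\le|G|$, we conclude that
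$$h(G,V)\le12sq=3s|G|\le3|G|^2.\qquad∎$$
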